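\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
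\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{An Optimal Linearly Convergent Frank-Wolfe-type Method over Arbitrary Convex Sets\\ without Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a $\beta$-smooth convex function over a convex and compact set of diameter $D$ that is accessed through a linear optimization oracle. Frank-Wolfe-type methods with dimension-independent linear rates are known for a few families of sets. They are tailored to the set and, unless the solution is an extreme point, they require quadratic growth of the objective. We prove that one method achieves such a rate over \emph{every} set, under a complementarity condition alone. Suppose that the linearization of the objective at a minimizer grows at least like $\delta$ times the squared distance from some unknown $k$-dimensional affine subspace. Then after $t$ oracle calls our method has duality gap
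\[
O(\beta D^2/t)\cdot\exp\Big(-\Omega\Big(\frac{t}{k+1+\beta/\delta}\Big)\Big).
\]
The method is corrective, deterministic, affine invariant and parameter-free. Over the spectrahedron it needs $O((r^2+\beta/\Delta_r)\log(1/\epsilon))$ leading eigenvector computations, simultaneously for every $r$, where $\Delta_r$ is the gap between the smallest and the $(r+1)$th smallest eigenvalue of the optimal gradient. We also prove a matching lower bound for deterministic methods over general sets, which holds even for Euclidean projection problems.
\end{abstract}

\section{Introduction}
The subject of this paper is the problem
\begin{equation}\label{eq:prob}
\min_{\bx\in\mK}f(\bx),
\end{equation}
where $f$ is smooth and convex, and the convex and compact set $\mK$ is given by a \emph{linear optimization oracle} (LOO), which returns a minimizer over $\mK$ of any linear function. This is the setting of the Frank-Wolfe method (FW) \cite{FW56,LP66,Jaggi13}. A leading example is the spectrahedron $\mS^n$, the set of $n\times n$ positive semidefinite matrices of unit trace. There a LOO call is one leading eigenvector computation, whereas a projection may need a full eigen-decomposition. FW converges at the rate $O(1/t)$, which in high dimension cannot be improved in general \cite{Jaggi13,Lan13}. Much work has therefore been devoted to conditions that allow a linear rate which does not deteriorate with the ambient dimension.

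Such rates have been found one family of sets at a time. For strongly convex sets it suffices that the gradient does not vanish \cite{LP66}. For polytopes, away steps give such a rate under quadratic growth and strict complementarity \cite{GM86,Garber20}. For sparse problems over infinite sets of atoms, \cite{BCFW} proves an asymptotic linear rate for fully-corrective steps under strong convexity and non-degeneracy assumptions. For the spectrahedron, strict complementarity suffices when the solution has rank one \cite{Garber23}, and higher ranks can be handled under quadratic growth by methods that compute several eigenvectors per iteration \cite{AHHL17,DFXY20,QWZ26}. Garber \cite{Garber25} obtained the first such rate for general rank using only rank-one computations, under both quadratic growth and strict complementarity. He later removed strict complementarity, randomization and the need for parameters, keeping quadratic growth and assuming that all solutions have the same rank \cite{Garber26}.

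These results have two limitations in common. Each depends on the particular structure of its set: the away and pairwise steps of \cite{Garber25,Garber26}, for instance, use the image and the pseudoinverse of the current matrix. Also, as soon as the solution is not an extreme point, each assumes a lower curvature bound on $f$. Complementarity conditions without quadratic growth are studied in \cite{GarberAcc} for polytopes and matrix domains, and the resulting bounds scale with $1/\sqrt{\epsilon}$. This raises the following question.

\begin{center}
\textit{Does complementarity alone yield a dimension-independent linear rate,\\ over any convex set, with no access to the set other than its LOO?}
\end{center}

We show that it does, and we determine the optimal rate. We use one condition, with a dimension parameter $k$ and a growth parameter $\delta$, which covers all of the settings above (Assumption~\ref{ass:comp} and Lemma~\ref{lem:examples}). With $M=k+1+\beta/\delta$, the number of LOO calls that deterministic methods need in order to reach a small error $\epsilon$ is
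\[
\Theta\Big(M\log\frac{\beta D^2}{M\epsilon}\Big).
\]
The upper bound (Theorem~\ref{thm:main}) is attained by an algorithm that knows none of these parameters and uses no norm. The lower bound (Theorem~\ref{thm:lower}, for $M\ge5$) holds for objectives with condition number one. Thus, over general sets, quadratic growth is neither necessary nor sufficient for a dimension-independent linear rate.

\begin{table}[t]
\centering\footnotesize\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|l|l|}
\hline
Algorithm & SVD rank & assumptions & iterations\\ \hline
Block-FW \cite{AHHL17} & $r$ & QG & $\frac{\beta}{\alpha}\log\frac1\epsilon$\\ \hline
Garber \cite{Garber25} & $1$ & QG, SC & $r\big(\frac{G\beta}{\Delta_r^2}+\frac{G}{\Delta_r\lambda_r}+\frac{\beta}{\alpha}\big)\log\frac1\epsilon$ + burn-in\\ \hline
Garber \cite{Garber26} & $1$ & QG, common rank & $\frac{r(\beta+G)}{\alpha\lambda_r}\log\frac1\epsilon$\\ \hline
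Garber \cite{GarberAcc} & $r$ & $\Delta_r>0$ & $\sqrt{\beta/\epsilon}$ + burn-in\\ \hline
This paper & $1$ & $\Delta_r>0$ & $\big(r^2+\frac{\beta}{\Delta_r}\big)\log\frac1\epsilon$\\ \hline
\end{tabular}
\caption{Rates over the spectrahedron for solutions of rank $r\ge2$. QG is quadratic growth with constant $\alpha$, SC is strict complementarity, $G$ bounds the spectral norm of the gradient, $\lambda_r$ is the smallest nonzero eigenvalue of a solution, and $\Delta_r$ is the eigengap in Lemma~\ref{lem:examples}. The rate of \cite{Garber25} holds in expectation. Our iterations include corrective steps.}
\label{table:res}
\end{table}

Table~\ref{table:res} compares the rates over the spectrahedron. Our improvement has a cost. As in fully-corrective FW \cite{Holloway74} and Spectral-FW \cite{DFXY20}, an iteration solves small auxiliary convex problems rather than a line-search. On iteration $t$ these have at most $t$ variables and need only constant additive accuracy (Section~\ref{sec:implement}). Our optimality claim concerns LOO calls, and not evaluations of $f$.

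\subsection{Inspiration from cutting-plane methods}
Two extreme cases are classical. When $k=0$, the useful answers of the LOO cluster around the solution, and the standard FW step makes geometric progress. When $k$ is the ambient dimension, each answer is a cutting plane for the dual problem, and cutting-plane methods converge linearly at a rate that depends on $k$ \cite{GLS88,Vaidya96,LSW15}. In between, one would like to run a cutting-plane method along the optimal face and FW across it. The difficulty is that the face is unknown, and over a curved set the LOO may never return a point that lies on it.

Our method makes no attempt to find the face. It gives each new atom the largest weight it can afford, allowing the weights of older atoms to adjust. If the new atom is nearly a combination of older ones, this weight is large. A determinant argument shows that atoms which lie close to a low-dimensional subspace cannot keep being nearly independent, and so the weights grow geometrically.

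Counting the surviving constraints through a determinant is an idea from the cutting-plane method of Atkinson and Vaidya \cite{AV95}. Regularized log-determinants serve as an effective dimension in the analysis of the second-order perceptron \cite{CCG05}. Weighted duality gaps are standard in the analysis of FW \cite{FG16} and in accuracy certificates \cite{NOR10}. In the related dual setting of nonsmooth minimization, Davis and Jiang \cite{DJ} obtained a local, nearly linear, dimension-independent rate, under different assumptions and by different means. The algorithm below is, to our knowledge, new.

\subsection{Notation and Assumptions}
The set $\mK$ is a convex and compact subset of a real Hilbert space $\E$, of diameter at most $D>0$. Matrix spaces carry the Frobenius norm, and eigenvalues $\lambda_i$ and singular values $\sigma_i$ are listed in non-increasing order. We write $\bw(i)$ for the $i$th entry of a vector $\bw$. The function $f$ is differentiable, and for some $\beta>0$,
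\begin{equation}\label{eq:smooth}
0\le f(\by)-f(\bx)-\langle\nabla f(\bx),\by-\bx\rangle\le\frac{\beta}{2}\|\by-\bx\|^2\qquad\forall\,\bx,\by\in\mK.
\end{equation}
We fix any minimizer $\bx^*$ of \eqref{eq:prob} and put $f^*=f(\bx^*)$, $\nabla f^*=\nabla f(\bx^*)$ and
\[
a(\bx):=\langle\nabla f^*,\bx-\bx^*\rangle .
\]
By first-order optimality and convexity, $0\le a(\bx)\le f(\bx)-f^*$ on $\mK$.

\begin{assumption}[$(k,\delta,\omega)$-complementarity]\label{ass:comp}
There are an affine subspace $\mL\subseteq\E$ of dimension at most $k$, and scalars $\delta\in(0,\infty]$ and $\omega\ge0$, such that
\begin{equation}\label{eq:comp}
\dist(\bx,\mL)^2\le\frac{a(\bx)}{\delta}+\omega^2\qquad\forall\,\bx\in\mK .
\end{equation}
We denote $M:=k+1+\beta/\delta$.
\end{assumption}

The main case is $\omega=0$. The assumption involves $f$ only through $\nabla f^*$. It does not ask that the solution be unique, or that it lie in the relative interior of a face. The next lemma, proved in the appendix, shows that it follows from the usual complementarity conditions; compare \cite[Definition 1]{GarberAcc} and \cite[Lemma 5]{DFXY20}.

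\begin{lemma}[examples]\label{lem:examples}
Assumption~\ref{ass:comp} holds with $\omega=0$ in each of the following cases.
\begin{enumerate}
\item $\mK=\mS^n$ and $\Delta_r:=\lambda_{n-r}(\nabla f^*)-\lambda_n(\nabla f^*)>0$. Here $k=r(r+1)/2$ and $\delta=\Delta_r/2$.
\item $\mK$ is the unit nuclear norm ball and $\Delta:=\sigma_1(\nabla f^*)-\sigma_{r+1}(\nabla f^*)>0$. Here $k=r(r+1)/2$ and $\delta=\Delta/4$.
\item $\mK$ is a polytope, and $a(\bv)\ge\Delta>0$ for all vertices $\bv$ outside some $k$-dimensional face. Here $\delta=\Delta/D^2$.
\item $\mK$ is a $\gamma$-strongly convex set and $\nabla f^*\neq\mathbf{0}$. Here $k=0$ and $\delta=\gamma\|\nabla f^*\|/2$.
\item $\mK$ is the closed convex hull of the image of an $L$-Lipschitz map $\varphi$ on a compact metric space, and $a(\varphi(\theta))\ge\gamma\min_{j\le s}\dist(\theta,\theta_j)^2$ for some $\gamma>0$, some points $\theta_1,\dots,\theta_s$, and all $\theta$. Here $k=s-1$ and $\delta=\gamma/L^2$.
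\end{enumerate}
\end{lemma}

\subsection{Organization of this paper}
The algorithm and the cost of its iterations are the subject of Section~\ref{sec:alg}. The upper bound is proved in Section~\ref{sec:analysis} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:future} lists what remains open.

\section{The Algorithm}\label{sec:alg}
On iteration $t$, Algorithm~\ref{alg:main} chooses a point $\bq_t\in\mK$ and makes the usual FW call to the LOO. This gives an \emph{atom} $\bv_t$ and a lower bound $\ell_t\le f^*$:
\begin{equation}\label{eq:loo}
\bv_t\in\argmin_{\bv\in\mK}\langle\nabla f(\bq_t),\bv\rangle,\qquad \ell_t:=f(\bq_t)+\langle\nabla f(\bq_t),\bv_t-\bq_t\rangle .
\end{equation}
The atoms carry nonnegative weights that are \emph{not normalized}. For a nonzero weight vector $\bw$ of any length, let
\[
|\bw|:=\sum_i\bw(i),\qquad \bx(\bw):=\frac{1}{|\bw|}\sum_i\bw(i)\bv_i,\qquad \Gamma(\bw):=|\bw|\,f(\bx(\bw))-\sum_i\bw(i)\ell_i ,
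\]
and let $\Gamma$ vanish on the zero vector and on the empty vector. The function $\Gamma$ is continuous, nonnegative and positively homogeneous. It is convex, being a perspective function minus a linear function. Moreover,
\begin{equation}\label{eq:cert}
f(\bx(\bw))-f^*\le f(\bx(\bw))-\max_i\ell_i\le\frac{\Gamma(\bw)}{|\bw|}.
\end{equation}
The goal is therefore to make the total weight large while keeping $\Gamma$ small.

Atom $i$ enters with a weight $c_i>0$, which we call its \emph{anchor}. At the start of iteration $t$, a set $A_t\subseteq\{1,\dots,t-1\}$ of atoms is \emph{active}. The weight of an active atom may vary in $[0,2c_i]$, and the other weights are frozen. These constraints define a box $\mB_t\subset\reals^{t-1}$. Deviations from the anchors are penalized through
\[
\Phi_t(\bw):=\Gamma(\bw)+\sum_{i\in A_t}\psi\big(\bw(i)/c_i\big),\qquad \psi(u):=(u-1)^2-1 .
\]
We apply $\Phi_t$ both to vectors $\by\in\mB_t$ and to vectors $(\by,c)$, in which the new atom $\bv_t$ has weight $c$. An iteration consists of three steps.

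\paragraph*{Correction step:} Minimize $\Phi_t$ over the box approximately. That is, find a nonzero $\bw_t\in\mB_t$ with
\begin{equation}\label{eq:correct}
\langle\nabla\Phi_t(\bw_t),\by-\bw_t\rangle\ge-\frac1{64}\qquad\forall\,\by\in\mB_t .
\end{equation}
The LOO is then called at $\bq_t=\bx(\bw_t)$.

\paragraph*{Frank-Wolfe step:} Call a pair $(\by,c)\in\mB_t\times[0,\infty)$ \emph{affordable} if
\begin{equation}\label{eq:afford}
\Phi_t(\by,c)\le\Phi_t(\bw_t)+\frac1{32},
\end{equation}
and let $\bar c_t$ be the largest $c$ in an affordable pair. Take any affordable pair $(\by_t,c_t)$ with $c_t>\bar c_t/2$.

\paragraph*{Freezing step:} Every active atom whose weight now differs from its anchor by more than half of the anchor is frozen at its current weight. It never becomes active again.

\begin{algorithm}[H]
\caption{Anchored Frank-Wolfe}\label{alg:main}
\begin{algorithmic}
\STATE $\bq_1\gets$ any point of $\mK$, \ $A_1\gets\emptyset$, \ $\bw_1\gets$ the empty vector, \ $\mB_1\gets\{\bw_1\}$
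\FOR{$t=1,2,\dots$}
\STATE if $t\ge2$, find a nonzero $\bw_t\in\mB_t$ satisfying \eqref{eq:correct}, and set $\bq_t\gets\bx(\bw_t)$
\STATE compute $\bv_t$ and $\ell_t$ by \eqref{eq:loo} \COMMENT{the only LOO call}
\STATE if $f(\bv_t)=\ell_t$, stop and return the optimal solution $\bv_t$
\STATE find an affordable pair $(\by_t,c_t)$ with $c_t>\bar c_t/2$
\STATE $\bx_t\gets\bx(\by_t,c_t)$ \COMMENT{the output of iteration $t$}
\STATE $A_{t+1}\gets\{t\}\cup\{i\in A_t:\ |\by_t(i)-c_i|\le c_i/2\}$
\STATE $\mB_{t+1}\gets\{\bw\in\reals^t:\ \bw(i)\in[0,2c_i]\text{ for }i\in A_{t+1},\ \ \bw(i)=\by_t(i)\text{ for }i\notin A_{t+1}\}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The algorithm uses only values and directional derivatives of $f$ at feasible points. It is therefore affine invariant and independent of the inner product on $\E$.

\begin{lemma}[feasibility and potential decrease]\label{lem:potential}
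Until Algorithm~\ref{alg:main} stops, all of its steps are well defined, the points $\bq_t,\bx_t$ lie in $\mK$, and
\[
\phi_t:=\Phi_{t+1}(\by_t,c_t)\le-t/5 .
\]
\end{lemma}
\begin{proof}
We use induction on $t$, with $\phi_0=0$. If $t\ge2$, then $(\by_{t-1},c_{t-1})\in\mB_t$, so $\min_{\mB_t}\Phi_t\le\phi_{t-1}<0=\Phi_t(\mathbf 0)$. An exact minimizer is thus nonzero, and it satisfies \eqref{eq:correct}. By convexity, every $\bw_t$ that satisfies \eqref{eq:correct} has
\begin{equation}\label{eq:wt}
\Phi_t(\bw_t)\le\phi_{t-1}+1/64 ,
\end{equation}
and this also holds for $t=1$. If the algorithm does not stop, then $f(\bv_t)>\ell_t$. As $c\to\infty$ we have $\Gamma(\by,c)/c\to f(\bv_t)-\ell_t$ uniformly in $\by\in\mB_t$, so the set of affordable pairs is compact. By continuity it contains $(\bw_t,c)$ for small $c>0$. Hence $0<\bar c_t<\infty$. Feasibility holds because $\bx(\bw)$ is a convex combination of atoms.

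In passing from $\Phi_t(\by_t,c_t)$ to $\Phi_{t+1}(\by_t,c_t)$ we add the term $\psi(1)=-1$. For each newly frozen atom we also remove a term $\psi(u)$ with $|u-1|>1/2$, and such a term exceeds $-3/4$. With \eqref{eq:afford} and \eqref{eq:wt} this gives
\[
\phi_t\le\phi_{t-1}+\frac{3}{64}-1+\frac34\,|A_t\setminus A_{t+1}| .
\]
Each atom is frozen at most once, so $\phi_t\le(\frac3{64}-1+\frac34)t=-\frac{13}{64}t\le-t/5$.
\end{proof}

\subsection{Implementation details}\label{sec:implement}
Both auxiliary problems are convex programs in at most $t$ variables, and neither calls the LOO. If $f$ is quadratic, they are explicit in terms of the Gram matrix of the atoms with respect to the Hessian. If $f(\bX)=g(\mathcal A\bX)$ over the spectrahedron, with $\mathcal A$ linear, they involve only the images of the rank-one atoms under $\mathcal A$. For a general objective we have the following bound, which is proved in the appendix.

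\begin{theorem}[cost of an iteration]\label{thm:cost}
Let $0<\epsilon\le\beta D^2$. Algorithm~\ref{alg:main} can be implemented, without knowledge of $\beta$ or $D$, so that the following holds until a point with error at most $\epsilon$ is found. Iteration $t$ makes one LOO call and $O(t^2\log^2(2t\beta D^2/\epsilon))$ evaluations of $f$ and $\nabla f$ at feasible points. Its number of scalar operations and vector operations in $\E$ is polynomial in $t$ and $\log(\beta D^2/\epsilon)$.
\end{theorem}

\section{Convergence Rate Analysis}\label{sec:analysis}
Let $g_t:=f(\bx_t)-\max_{i\le t}\ell_i$. This duality gap is known to the algorithm, and it bounds $f(\bx_t)-f^*$ from above.

\begin{theorem}[convergence of Algorithm~\ref{alg:main}]\label{thm:main}
There are universal constants $C_1,C_2$ such that, for every completed iteration $t\ge1$ and every triple $(k,\delta,\omega)$ for which Assumption~\ref{ass:comp} holds,
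\begin{equation}\label{eq:main}
g_t\le\frac{C_1\beta}{t}\left(\omega^2+D^2\exp\Big(-\frac{t}{C_2\,(k+1+\beta/\delta)}\Big)\right).
\end{equation}
In particular, if $\omega=0$, then error $\epsilon$ is reached after $O\big(M\log(2+\frac{\beta D^2}{M\epsilon})\big)$ LOO calls.
\end{theorem}

The proof gives $C_1=2^{25}$ and $C_2=2^{20}$; we have not tried to optimize these values. The first case of Lemma~\ref{lem:examples} gives the following.

\begin{corollary}[spectrahedron]\label{cor:spec}
For every convex and $\beta$-smooth $f$ over $\mS^n$, and every $r$ with $\Delta_r>0$, Algorithm~\ref{alg:main} reaches error $\epsilon$ after
\[
O\Big(\Big(r^2+\frac{\beta}{\Delta_r}\Big)\log\Big(2+\frac\beta\epsilon\Big)\Big)
\]
leading eigenvector computations.
\end{corollary}

Since $G\ge\Delta_r/2$ and $\lambda_r\le1/r$, the factor that multiplies $\log(1/\epsilon)$ in the bound of \cite{Garber25} is at least of order $r^2+r\beta/\Delta_r$. Up to universal constants, the factor in Corollary~\ref{cor:spec} is therefore never larger, and it does not involve $\alpha$, $\lambda_r$ or $G$.

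One run of the algorithm satisfies \eqref{eq:main} for all valid triples and all inner products at once. The triple $(0,\infty,D)$ is always valid and gives the classical rate $O(\beta D^2/t)$. The parameter $\omega$ also covers weaker growth. If $a(\bx)\ge\gamma\dist(\bx,\mL)^p$ with $p>2$, then $(k,\gamma\omega^{p-2},\omega)$ is valid for every $\omega>0$. Choosing $\gamma\omega^{p-2}=\beta(\log t)^2/t$ gives the rate $t^{-p/(p-2)}$ up to logarithmic factors. For $k=0$ this is the rate of FW over uniformly convex sets \cite{KdP21}.

\subsection{Proof of Theorem \ref{thm:main}}
We use the notation
\[
\|\bd\|_t^2:=\sum_{i\in A_t}\big(\bd(i)/c_i\big)^2,\qquad \bz_i:=c_i\,(\bv_i-\bx^*,\,D)\in\E\times\reals .
\]

\paragraph*{Roadmap for the proof:} The decrease of the potential forces a constant fraction of all atoms to remain active and to have $a(\bv_i)\le2/c_i$. The gap is small if the anchors of these atoms have a large sum (Lemma~\ref{lem:many}). Because each anchor was nearly maximal when it was chosen, each of the corresponding vectors $\bz_i$ is far from all small combinations of the earlier ones (Lemmas~\ref{lem:expand} and~\ref{lem:indep}). By complementarity, these vectors lie close to a subspace of dimension $k+2$. Lemma~\ref{lem:growth} shows that the last two facts are compatible only if the sum of the anchors is large, and exponentially so when $\omega=0$.

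\begin{lemma}[many good atoms]\label{lem:many}
The set $J_t:=\{i\in A_{t+1}:\ c_i\,a(\bv_i)\le2\}$ satisfies
\[
|J_t|\ge\frac t5\qquad\text{and}\qquad g_t\le\frac{2t}{\sum_{i\in J_t}c_i}.
\]
\end{lemma}
\begin{proof}
Let $\bw=(\by_t,c_t)$ and $u_i=\bw(i)/c_i$. Since $f\ge f^*+a$ on $\mK$, the function $a$ is affine, and $\ell_i\le f^*$, we have
\begin{equation}\label{eq:Gamlow}
\Gamma(\bw)\ge\sum_{i\le t}\bw(i)\,a(\bv_i).
\end{equation}
All terms on the right are nonnegative. Hence, by Lemma~\ref{lem:potential},
\[
-\frac t5\ge\phi_t\ge\sum_{i\in A_{t+1}}\big(u_i\,c_i\,a(\bv_i)+u_i^2-2u_i\big).
\]
A summand is at least $-1$ if $i\in J_t$, and is nonnegative otherwise. This proves the first claim. Next, $\phi_t\le0$ and $\psi\ge-1$ give $\Gamma(\bw)\le t$, and $\bw(i)\ge c_i/2$ for all $i\in A_{t+1}$. The second claim now follows from \eqref{eq:cert}.
\end{proof}

The next lemma shows that the weight of the new atom has no first-order effect on $\Phi_t$.

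\begin{lemma}[expansion of the potential]\label{lem:expand}
Let $\by\in\mB_t$ and $c\ge0$, and suppose that $W:=|\by|+c>0$. Then
\[
\Phi_t(\by,c)=\Phi_t(\bw_t)+\langle\nabla\Phi_t(\bw_t),\by-\bw_t\rangle+\|\by-\bw_t\|_t^2+E,
\]
where
\[
0\le E\le\frac{\beta}{2W}\Big\|c\,(\bv_t-\bq_t)+\sum_{j<t}\big(\by(j)-\bw_t(j)\big)(\bv_j-\bq_t)\Big\|^2 .
\]
\end{lemma}
\begin{proof}
Put $s_j=f(\bq_t)+\langle\nabla f(\bq_t),\bv_j-\bq_t\rangle-\ell_j$ for $j\le t$. For $j<t$, this is the $j$th partial derivative of $\Gamma$ at $\bw_t$, and $\Gamma(\bw_t)=\sum_{j<t}\bw_t(j)s_j$. By \eqref{eq:loo}, $s_t=0$. Writing $\bx=\bx(\by,c)$, we get
\[
\Gamma(\by,c)=\sum_{j<t}\by(j)s_j+E,\qquad E:=W\big(f(\bx)-f(\bq_t)-\langle\nabla f(\bq_t),\bx-\bq_t\rangle\big).
\]
Adding the exact second-order expansions of the terms $\psi$ gives the identity. By \eqref{eq:smooth}, $0\le E\le\frac{\beta}{2W}\|W(\bx-\bq_t)\|^2$. Finally, $W(\bx-\bq_t)$ is the vector in the statement, because $\sum_{j<t}\bw_t(j)(\bv_j-\bq_t)=\mathbf 0$. For $t=1$ the same argument applies with empty sums.
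\end{proof}

\begin{lemma}[active atoms are nearly independent]\label{lem:indep}
Let $I\subseteq A_{t+1}\setminus\{t\}$ and $S=c_t+\sum_{j\in I}c_j$. For every $\xi\in\reals^I$,
\[
\|\xi\|^2+\frac{8\beta}{S}\Big\|\bz_t-\sum_{j\in I}\xi_j\bz_j\Big\|^2\ge2^{-8}.
\]
\end{lemma}
\begin{proof}
We may assume $\|\xi\|\le1/16$. Lemma~\ref{lem:expand} at $(\by_t,c_t)$, together with \eqref{eq:correct} and \eqref{eq:afford}, gives $\|\by_t-\bw_t\|_t^2\le3/64<1/16$. For $j\in I$ we have $\by_t(j)/c_j\in[\frac12,\frac32]$, and therefore $\bw_t(j)/c_j\in[\frac14,\frac74]$.

Define $\bd(j)=2\xi_jc_j$ for $j\in I$, and $\bd(j)=0$ otherwise. Then $|\bd(j)|\le c_j/8$, so both $\bw_t+\bd$ and $\bw_t-\bd$ lie in $\mB_t$. Applying \eqref{eq:correct} to the former gives $\langle\nabla\Phi_t(\bw_t),-\bd\rangle\le1/64$.

The pair $(\bw_t-\bd,2c_t)$ has total weight at least $S/8$. It is not affordable, because $2c_t>\bar c_t$. Lemma~\ref{lem:expand} thus yields
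\[
\frac1{32}<\frac1{64}+4\|\xi\|^2+\frac{16\beta}{S}\Big\|c_t(\bv_t-\bq_t)-\sum_{j\in I}\xi_jc_j(\bv_j-\bq_t)\Big\|^2 .
\]
Write $\bz_t-\sum_{j\in I}\xi_j\bz_j=(\br,\tau D)$. The vector inside the last norm is $\br+\tau(\bx^*-\bq_t)$, and its squared norm is at most $2(\|\br\|^2+\tau^2D^2)$. Subtracting $1/64$ and dividing by $4$ completes the proof.
\end{proof}

The following lemma is the core of the analysis. It concerns sequences of vectors and makes no reference to the algorithm.

\begin{lemma}[growth of the anchors]\label{lem:growth}
Let $c_1,\dots,c_m>0$ and $S_i=c_1+\dots+c_i$. Let $\bz_1,\dots,\bz_m$ be vectors in a Hilbert space, and let $\Pi$ be an orthogonal projection of rank at most $k+2$. Suppose that for all $i$,
\begin{gather}
\|\bz_i\|^2\le2D^2c_i^2,\qquad \|\bz_i-\Pi\bz_i\|^2\le\frac{2c_i}{\delta}+\omega^2c_i^2,\label{eq:size}\\
\|\xi\|^2+\frac{8\beta}{S_i}\Big\|\bz_i-\sum_{j<i}\xi_j\bz_j\Big\|^2\ge2^{-8}\qquad\forall\,\xi\in\reals^{i-1}.\label{eq:chain}
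\end{gather}
Then $R:=2^{16}\beta D^2S_m/m^2$ satisfies
\[
\frac1R\le\max\Big\{\frac{8\omega^2}{D^2},\ \exp\Big(-\frac{m}{2^{17}M}\Big)\Big\}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a regular subsequence.} With $S_0=0$ we have
\begin{equation}\label{eq:sqrt}
\frac{2^{-6}}{\sqrt{\beta D^2}}\le\frac{c_i}{\sqrt{S_i}}\le2\big(\sqrt{S_i}-\sqrt{S_{i-1}}\big).
\end{equation}
The left inequality follows from \eqref{eq:size} and from \eqref{eq:chain} with $\xi=0$. Summing \eqref{eq:sqrt} gives $\beta D^2S_i\ge2^{-14}i^2$. Hence $R\ge4$, and $S_i\ge S_m/R$ whenever $i\ge m/2$. Let
\[
I=\big\{i\ge m/2:\ c_i/\sqrt{S_i}\le8\sqrt{S_m}/m\big\},\qquad p=|I| .
\]
By \eqref{eq:sqrt}, $\sum_ic_i/\sqrt{S_i}\le2\sqrt{S_m}$. So at most $m/4$ indices violate the second condition in the definition of $I$, and $p\ge m/4$. Using $c_i/S_i\le\log(S_i/S_{i-1})$ for $i>\lceil m/2\rceil$, we obtain
\begin{equation}\label{eq:regular}
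\frac{\beta D^2c_i^2}{S_i}\le2^{-10}R\quad(i\in I),\qquad\quad \sum_{i\in I}\frac{c_i}{S_i}\le1+\log R\le2\log R .
\end{equation}

\emph{Step 2: a lower bound on a determinant.} Put $b_i=8\beta/S_i$ and $b=8\beta R/S_m$. The sequence $b_i$ is decreasing, and $b_i\le b\le Rb_i$ for $i\in I$. Let $\br_i=\bz_i-\Pi\bz_i$, and define matrices indexed by $I$:
\[
\bQ_1(i,j)=b\,\langle\Pi\bz_i,\Pi\bz_j\rangle,\qquad \bQ_2(i,j)=\min\{b_i,b_j\}\,\langle\br_i,\br_j\rangle,\qquad \bQ=\bI+\bQ_1+\bQ_2 .
\]
The matrix $\bQ_1$ is positive semidefinite and has rank at most $k+2$. For $\zeta\in\reals^I$,
\[
\zeta^\top\bQ_2\zeta=\int_0^\infty\Big\|\sum_{j\in I:\ b_j\ge s}\zeta_j\br_j\Big\|^2ds ,
\]
so $\bQ_2$ is positive semidefinite as well.

Fix $i\in I$, and let $\zeta_i=1$ and $\zeta_j=0$ for all $j>i$. Restricting the integral to $s\le b_i$ gives $\zeta^\top\bQ_2\zeta\ge b_i\|\sum_j\zeta_j\br_j\|^2$. Since $b\ge b_i$, it follows from \eqref{eq:chain} that
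\[
\zeta^\top\bQ\zeta\ge\|\zeta\|^2+b_i\Big\|\sum_j\zeta_j\bz_j\Big\|^2\ge1+2^{-8}.
\]
The minimum of $\zeta^\top\bQ\zeta$ over such $\zeta$ is a Schur complement, equal to the ratio of two consecutive leading principal minors of $\bQ$. Multiplying over $i\in I$ gives
\begin{equation}\label{eq:detlow}
\log\det\bQ\ge p\log(1+2^{-8})\ge3\cdot2^{-10}p .
\end{equation}

\emph{Step 3: an upper bound on the determinant.} By concavity of $\log\det$,
\[
\log\det\bQ\le\log\det(\bI+\bQ_1)+\Tr\big((\bI+\bQ_1)^{-1}\bQ_2\big)\le\log\det(\bI+\bQ_1)+\Tr\bQ_2 .
\]
By \eqref{eq:size} and \eqref{eq:regular},
\begin{align*}
\Tr\bQ_1&\le16R\sum_{i\in I}\frac{\beta D^2c_i^2}{S_i}\le2^{-6}R^2p,\\
\Tr\bQ_2&\le\sum_{i\in I}\frac{8\beta}{S_i}\Big(\frac{2c_i}{\delta}+\omega^2c_i^2\Big)\le\frac{32\beta}{\delta}\log R+\frac{2^{-7}R\,\omega^2}{D^2}\,p .
\end{align*}
For $\lambda\ge0$ we have $1+\lambda\le R^4(1+\lambda/R^4)$, so $\log(1+\lambda)\le4\log R+\lambda/R^4$. Applying this to the nonzero eigenvalues of $\bQ_1$ and using $R\ge4$, we get
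\[
\log\det(\bI+\bQ_1)\le4(k+2)\log R+2^{-10}p .
\]

Suppose now that $1/R>8\omega^2/D^2$. Then the last term in the bound on $\Tr\bQ_2$ is at most $2^{-10}p$. Comparing with \eqref{eq:detlow} gives
\[
2^{-12}m\le2^{-10}p\le\Big(4(k+2)+\frac{32\beta}{\delta}\Big)\log R\le32M\log R ,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:growth} to the pairs $(c_i,\bz_i)$ with $i\in J_t$, in increasing order of $i$. Their number $m$ is at least $t/5$ by Lemma~\ref{lem:many}. Let $\Pi$ be the projection onto $\operatorname{span}(\mL-\bx^*)\times\reals$, a subspace of dimension at most $k+2$. Clearly $\|\bz_i\|^2\le2D^2c_i^2$. By Assumption~\ref{ass:comp} and the definition of $J_t$,
\[
\|\bz_i-\Pi\bz_i\|^2\le c_i^2\dist(\bv_i,\mL)^2\le\frac{c_i^2\,a(\bv_i)}{\delta}+\omega^2c_i^2\le\frac{2c_i}{\delta}+\omega^2c_i^2 .
\]
This is \eqref{eq:size}. Frozen atoms never return, so for $i\in J_t$ the set $\{j\in J_t:j<i\}$ is contained in $A_{i+1}\setminus\{i\}$. Lemma~\ref{lem:indep}, applied on iteration $i$ to this set, gives \eqref{eq:chain}. With $R$ as in Lemma~\ref{lem:growth}, Lemma~\ref{lem:many} now yields
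\[
g_t\le\frac{2^{17}\beta D^2\,t}{m^2R}\le\frac{25\cdot2^{17}\beta}{t}\max\Big\{8\omega^2,\ D^2\exp\Big(-\frac{t}{5\cdot2^{17}M}\Big)\Big\},
\]
which implies \eqref{eq:main}.
\end{proof}

\paragraph*{Inexact oracles:} Eigenvectors are computed only approximately, so we note that oracle errors do not accumulate. Suppose that each $\bv_t\in\mK$ solves the linear problem in \eqref{eq:loo} up to an additive error $\eta$, so that $\ell_t\le f^*+\eta$. Lemmas~\ref{lem:potential}, \ref{lem:expand} and~\ref{lem:indep} are unaffected. Let $W=|\by_t|+c_t$. In the proof of Lemma~\ref{lem:many}, the right side of \eqref{eq:Gamlow} decreases by $\eta W$, and $f(\bx_t)-f^*\le t/W+\eta$. If $\eta W>t/10$, this error is at most $11\eta$. Otherwise $|J_t|\ge t/10$, and the proof continues as before. Hence $f(\bx_t)-f^*$ is at most $11\eta$ plus the right side of \eqref{eq:main}, with constants $4C_1$ and $2C_2$.

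\section{A Matching Lower Bound}\label{sec:lower}
Consider the class of instances of \eqref{eq:prob} in which $f(\bx)=\frac\beta2\|\bx-\mathbf b\|^2$, the set $\mK$ is a polytope of diameter at most $D$ in a Euclidean space, and Assumption~\ref{ass:comp} holds with $(k,\delta,0)$. A \emph{deterministic LOO method} is given $f$, the parameters $k,\delta,D$, and one feasible point. It makes $T$ adaptive LOO calls in arbitrary directions, with ties resolved by the oracle. It then outputs a point, which must be feasible on every instance of the class. Its other computations are not restricted.

\begin{theorem}[lower bound]\label{thm:lower}
There are universal constants $C_3,C_4$ such that the following holds whenever $M=k+1+\beta/\delta\ge5$. For every $T$ and every deterministic LOO method, there is an instance in the class on which the output $\widehat\bx$ satisfies
\[
f(\widehat\bx)-f^*\ge\frac{\beta D^2}{C_3M}\exp\Big(-\frac{C_4T}{M}\Big).
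\]
\end{theorem}

Thus the number of LOO calls in Theorem~\ref{thm:main} is optimal up to a universal constant, once $\epsilon$ is below a small constant multiple of $\beta D^2/M$. The proof uses two resisting oracles, in the manner of Nemirovski and Yudin \cite{NY83}, one for each of the terms $\beta/\delta$ and $k$.

\begin{lemma}[the term $\beta/\delta$]\label{lem:lowA}
Let $\beta=1$ and $\delta\le1/2$. Every deterministic LOO method has error at least $\frac18e^{-4\delta T}$ on some instance that satisfies Assumption~\ref{ass:comp} with $(0,\delta,0)$ and has $\diam(\mK)^2\le4/\delta$.
\end{lemma}
\begin{proof}
Let $f(\bx)=\frac12\|\bx\|^2$ on $\reals^{2T+3}$, and let $\rho=(1+2\delta)^{-2}$. Define positive numbers $b_i$ by
\[
b_i^2=\rho^{i-1}-\rho^i=4\delta(1+\delta)\rho^i\quad(1\le i\le T+1),\qquad b_{T+2}^2=\rho^{T+1},
\]
so that $\sum_{j>i}b_j^2=\rho^i$ for $i\le T+1$. For orthonormal vectors $\be_1,\dots,\be_{T+2}$, to be chosen below, put
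\[
\bx^*=\sum_{j\le T+2}b_j\be_j,\qquad \bp_i=\frac{b_i}{2\delta}\be_i+\sum_{j\le i}b_j\be_j,\qquad \mK=\conv\{\bx^*,\bp_1,\dots,\bp_{T+1}\}.
\]
Then
\[
\langle\bx^*,\bp_i-\bx^*\rangle=\frac{b_i^2}{2\delta}-\rho^i=(1+2\delta)\rho^i,\qquad \|\bp_i-\bx^*\|^2=\frac{b_i^2}{4\delta^2}+\rho^i=\frac{(1+2\delta)\rho^i}{\delta}.
\]
So $\bx^*$ is the minimizer and $\diam(\mK)^2\le4/\delta$. Moreover, \eqref{eq:comp} holds with $\mL=\{\bx^*\}$ and $\omega=0$ at the generating points, and hence on $\mK$ by convexity.

Fix $\be_1$ and give the method the point $\bp_1$. After seeing query number $t$, choose $\be_{t+1}$ orthogonal to $\be_1,\dots,\be_t$ and to all queries so far. Answer with the best of $\bp_1,\dots,\bp_{t+1}$. At the end, choose $\be_{T+2}$ orthogonal to the earlier $\be_j$, to all queries, and to the output $\widehat\bx$.

Query $t$ has the same inner product with $\bx^*$ and with every $\bp_i$ for $i\ge t+1$, so all answers are valid. Since $\widehat\bx$ is feasible,
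\[
f(\widehat\bx)-f^*\ge\tfrac12\|\widehat\bx-\bx^*\|^2\ge\tfrac12b_{T+2}^2\ge\tfrac18e^{-4\delta T}.\qedhere
\]
\end{proof}

\begin{lemma}[the term $k$]\label{lem:lowB}
Let $\beta=1$, let $d\ge2$ be even, and put $N=\lceil2T/d\rceil$. Every deterministic LOO method has error at least $64^{-N}/(2d)$ on some instance in a $d$-dimensional space with $\diam(\mK)^2\le3$.
\end{lemma}
\begin{proof}
We work in $H\times\reals$, where $H\subset\reals^d$ consists of the vectors whose entries sum to zero. Let
\[
f(\bx,s)=\tfrac12\|\bx\|^2+\tfrac12(s+1)^2 .
\]
Let $\bu_j\in H$ be the projection of the $j$th standard basis vector. The simplex $\Sigma=\conv\{\bu_1,\dots,\bu_d\}$ contains $\mathbf 0$. Put $\eta_i=8^{-N-i}/(4d)$. For sign vectors $\sigma_0,\dots,\sigma_{N-1}\in\{\pm1\}^d\cap H$, to be chosen below, define affine functions on $H$ by
\[
h_0=0,\qquad h_{i+1}(\bx)=h_i(\bx)-\eta_i\big(3+2^{i+1}\langle\sigma_i,\bx\rangle\big).
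\]
Note that $\langle\sigma_i,\bu_j\rangle=\sigma_i(j)$. Define points and polytopes
\begin{gather*}
\bp_{i,j}=\big(2^{-i}\bu_j,\ h_i(2^{-i}\bu_j)\big),\qquad \br_{i,j}=\big(2^{-i-1}\bu_j,\ h_i(2^{-i-1}\bu_j)-4\eta_i\big),\\
\mI_i=\conv\{\bp_{l,j}:\ l\le i,\ j\le d\},\qquad \mO_i=\conv\big(\mI_i\cup\{\br_{i,j}:\ j\le d\}\big).
\end{gather*}
These depend only on $\sigma_0,\dots,\sigma_{i-1}$. The set $\mO_i$ contains the prism
\[
\{(\bx,s):\ \bx\in2^{-i-1}\Sigma,\ \ h_i(\bx)-4\eta_i\le s\le h_i(\bx)\}.
\]
The points $\bp_{i+1,j}$ and $\br_{i+1,j}$ lie below the graph of $h_i$ by $(3+\sigma_i(j))\eta_i$ and $\frac12(7+\sigma_i(j))\eta_i$, respectively. They therefore belong to this prism, and $\mO_{i+1}\subseteq\mO_i$. Also, $\bp_{i+1,j}=\br_{i,j}$ whenever $\sigma_i(j)=1$. All of these sets lie in $\mO_0\subseteq\Sigma\times[-4\eta_0,0]$, whose squared diameter is at most $3$.

Give the method the point $\bp_{0,1}$, and split its queries into rounds $i=0,\dots,N-1$ of at most $d/2$ queries each. In round $i$, answer each query with a minimizer over $\mO_i$ chosen among the generating points. At the end of the round, choose $\sigma_i$ so that $\sigma_i(j)=1$ whenever $\br_{i,j}$ was returned. All answers then lie in $\mI_N$, and so they are valid both for $\mK=\mI_N$ and for $\mK=\mO_N$. The method cannot distinguish these two instances, so its output lies in $\mI_N$. We bound its error on $\mO_N$.

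For $l<N$ and $\bx=2^{-l}\bu_j$,
\[
h_N(\bx)-h_l(\bx)\le\sum_{i=l}^{N-1}\eta_i\big(2^{i+1-l}-3\big)\le\eta_l\Big(-1+2\sum_{m\ge1}4^{-m}\Big)<0 .
\]
Thus $s\ge h_N(\bx)$ on $\mI_N$. Since $\|\nabla h_N\|\le\sqrt d\sum_i2^{i+1}\eta_i\le\frac83\sqrt d\,\eta_0$, every point of $\mI_N$ satisfies
\[
f(\bx,s)-\tfrac12\ge\tfrac12\|\bx\|^2+h_N(\bx)\ge h_N(\mathbf 0)-\tfrac{32}{9}d\eta_0^2 .
\]
On the other hand, $\mO_N$ contains the point $(\mathbf 0,h_N(\mathbf 0)-4\eta_N)$. Its last coordinate lies in $[-4\eta_0,0]$, so at this point $f-\frac12\le h_N(\mathbf 0)-4\eta_N+8\eta_0^2$. As $d\ge2$, the error is at least $4\eta_N-8d\eta_0^2=64^{-N}/(2d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Multiplying $f$ by a constant, or dilating $\mK$ and $\mathbf b$, changes neither $\beta/\delta$ nor the ratio of the error to $\beta D^2$. We may therefore use the normalizations of the two lemmas. Since $M\ge5$, we have $\max\{k,\beta/\delta\}\ge\max\{2,M/3\}$.

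If $\beta/\delta\ge k$, then $1/M\le\delta/\beta\le\min\{1/2,3/M\}$, and Lemma~\ref{lem:lowA} gives the claim. Otherwise, let $d$ be the largest even number that is at most $k$, so that $2M/9\le d\le M$. Every instance in a $d$-dimensional space satisfies Assumption~\ref{ass:comp} with $\mL$ equal to the whole space, and Lemma~\ref{lem:lowB} gives the claim.
\end{proof}

\section{Future Directions}\label{sec:future}
We leave three questions open. I.~Can the rate of Theorem~\ref{thm:main} be achieved with only a constant number of gradient evaluations per LOO call? II.~Theorem~\ref{thm:lower} concerns sets that are unknown to the method. Over the spectrahedron itself, can the term $r^2$ in Corollary~\ref{cor:spec} be replaced by $r$ while the term $\beta/\Delta_r$ stays additive? III.~Does the lower bound extend to randomized methods? We have also not tested Algorithm~\ref{alg:main} numerically. Its thresholds were chosen to keep the proof short, and a practical version would probably use different ones.

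\appendix
\section{Proof of Lemma \ref{lem:examples}}
The left side of \eqref{eq:comp} is convex and continuous, and the right side is affine. It therefore suffices to verify \eqref{eq:comp} on a set whose closed convex hull is $\mK$.

\emph{Case 1.} Let $\bP$ project onto the span of $r$ orthonormal eigenvectors of $\nabla f^*$ with the smallest eigenvalues. Let $\mL$ be the space of symmetric matrices $\bX$ with $\bP\bX\bP=\bX$, which has dimension $r(r+1)/2$. For a unit vector $\bu$, put $\tau=1-\|\bP\bu\|^2$. Then
\[
a(\bu\bu^\top)=\bu^\top\nabla f^*\bu-\lambda_n(\nabla f^*)\ge\Delta_r\tau,\qquad \|\bu\bu^\top-\bP\bu\bu^\top\bP\|^2=1-(1-\tau)^2\le2\tau .
\]

\emph{Case 2.} An extreme point has the form $\bp\bq^\top$ with unit vectors $\bp,\bq$. Put $\bu=(\bp,\bq)/\sqrt2$, and let $\mathbf H$ be the symmetric block matrix with zero diagonal blocks and upper right block $\nabla f^*$. Then $a(\bp\bq^\top)=\bu^\top\mathbf H\bu-\lambda_{\min}(\mathbf H)$. The smallest and the $(r+1)$th smallest eigenvalues of $\mathbf H$ differ by $\Delta$. By the computation in Case~1, the squared distance of $\bu\bu^\top$ from a fixed subspace of dimension $r(r+1)/2$ is at most $2a(\bp\bq^\top)/\Delta$. The linear map that sends a symmetric matrix to twice its upper right block has norm $\sqrt2$, and it sends $\bu\bu^\top$ to $\bp\bq^\top$. Take $\mL$ to be the image of the subspace under this map.

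\emph{Case 3.} Let $\mL$ be the affine hull of the face. A vertex $\bv$ outside the face has $\dist(\bv,\mL)^2\le D^2\le D^2a(\bv)/\Delta$.

\emph{Case 4.} By the definition of a $\gamma$-strongly convex set, for $\bx\in\mK$ and $\theta\in(0,1)$ the set $\mK$ contains the ball of radius $\frac\gamma2\theta(1-\theta)\|\bx-\bx^*\|^2$ around $\theta\bx+(1-\theta)\bx^*$. Since $a\ge0$ on this ball, $a(\bx)\ge\frac\gamma2(1-\theta)\|\nabla f^*\|\|\bx-\bx^*\|^2$. Let $\theta\to0$ and take $\mL=\{\bx^*\}$.

\emph{Case 5.} Let $\mL$ be the affine hull of $\varphi(\theta_1),\dots,\varphi(\theta_s)$. Then $\dist(\varphi(\theta),\mL)^2\le L^2\min_j\dist(\theta,\theta_j)^2\le L^2a(\varphi(\theta))/\gamma$. \qed

\section{Proof of Theorem \ref{thm:cost}}
We use the standard guarantee of the ellipsoid method \cite{NY83}. If the values of a convex function on an $m$-dimensional cube span an interval of length at most $V$, then the function can be minimized to accuracy $\eta$ with $O(m^2\log(2+mV/\eta))$ value and subgradient evaluations, and $O(m^2)$ further operations per step.

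Put $N=2t\beta D^2/\epsilon\ge2t$ and $\gamma_i=f(\bv_i)-\ell_i\in(0,\beta D^2/2]$. Since $\Gamma$ is convex and positively homogeneous,
\begin{equation}\label{eq:sublin}
0\le\Gamma(\bw)\le\sum_i\bw(i)\gamma_i,\qquad \Gamma(\bw_t,c)\le\Gamma(\bw_t)+c\gamma_t .
\end{equation}
By \eqref{eq:afford} and \eqref{eq:wt}, every affordable pair has $\Gamma(\by,c)\le t$. If we find one with $c\ge t/\epsilon$, then $\bx(\by,c)$ has error at most $\epsilon$ by \eqref{eq:cert}, and we halt. The search below never returns a value smaller than $1/(32\gamma_t)$. So we may assume inductively that
\[
\frac{1}{16\beta D^2}\le c_i\le\frac t\epsilon\qquad(i<t).
\]
In the coordinates $\bw(i)/c_i$, $i\in A_t$, the box $\mB_t$ is a cube. For $0\le c\le2t/\epsilon$, \eqref{eq:sublin} gives a computable bound $V\le N^{O(1)}$ on the variation of $\Phi_t(\cdot,c)$ over it. Each minimization to accuracy $N^{-O(1)}$ therefore takes $O(t^2\log N)$ evaluations.

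\emph{Frank-Wolfe step.} Try the values $c=(5/4)^j/(32\gamma_t)$ for $j=0,1,\dots$. The first value is affordable with $\by=\bw_t$, by \eqref{eq:sublin}. For each later value, minimize $\Phi_t(\cdot,c)$ over $\mB_t$ to accuracy $1/128$, and accept $c$ if the resulting pair is affordable. The function $c\mapsto\min_{\by\in\mB_t}\Phi_t(\by,c)$ is convex, so it is at most $\Phi_t(\bw_t)+3/128$ for $c\le\frac34\bar c_t$. All such values are accepted. The last value before the first rejection thus exceeds $\frac35\bar c_t$, as required. There are $O(\log N)$ trials before a rejection or a halt.

\emph{Correction step.} Let $t\ge2$, and let $\bw$ minimize $\Phi_t$ over $\mB_t$ to accuracy $\eta\le1/10$. Then $\Phi_t(\bw)\le-1/10$ by Lemma~\ref{lem:potential}. Since $\Gamma\ge0$ and $\psi(u)\ge-2u$, it follows that $|\bw|\ge1/(320\beta D^2)$. The computation in Lemma~\ref{lem:expand}, with $c=0$, applies at $\bw$. For $\by\in\mB_t$ and $0<s\le1/2$ we have $\|\by-\bw\|_1\le2t^2/\epsilon$, and so
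\[
-\eta\le\Phi_t(\bw+s(\by-\bw))-\Phi_t(\bw)\le s\langle\nabla\Phi_t(\bw),\by-\bw\rangle+s^2\Lambda,
\]
where $\Lambda=4t+320(2t^2\beta D^2/\epsilon)^2\le N^{O(1)}$. Taking $s=\sqrt{\eta/\Lambda}$ shows that \eqref{eq:correct} holds as soon as $\eta\le2^{-14}/\Lambda$. Checking \eqref{eq:correct} amounts to minimizing a linear function over a box, so we run the ellipsoid method until its best point passes this test. \qed

\end{document}
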